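\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Mult}{Mult}

\begin{document}
\title[A short proof of factorization in complete Pick spaces]{A short proof of the Jury--Martin factorization in complete Pick spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jury and Martin showed that a nonzero square-summable sequence in a complete Pick space $\cH$ is the product of a contractive column multiplier and a cyclic function of the same norm as the sequence. From this they deduced a factorization theorem for the weak product $\cH\odot\cH$. Their proof passes through the Drury--Arveson space and the full Fock space. We give a short direct proof which uses only elementary properties of positive kernels. The multiplier, its being a column, and the cyclicity of the other factor all come from one minimal positive operator.
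\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\cH$ is a Hilbert space of functions on a set $\Omega$ whose reproducing kernel is a normalized {\em complete Nevanlinna--Pick (CNP)} kernel. This means that
\begin{equation}\label{eqn:cnp}
  k(x,y)=\frac{1}{1-u(x)u(y)^*},
\end{equation}
where $u(x)=(u_1(x),u_2(x),\dots)$ is a finite or infinite row with $\|u(x)\|<1$. We do not require $u$ to vanish anywhere. A function $F\in\cH$ is {\em cyclic} if $\Mult(\cH)F$ is dense in $\cH$. Our purpose is to give a simple proof of the following theorem of Jury and Martin \cite[Theorem 1.1]{JM}.

\begin{thm}\label{thm:main}
Let $f_1,f_2,\dots\in\cH$ satisfy $0<\sum_n\|f_n\|^2<\infty$. There are multipliers $\varphi_1,\varphi_2,\dots$ of $\cH$ and a cyclic function $F\in\cH$ such that
\begin{itemize}
\item[(i)] $\|F\|^2=\sum_n\|f_n\|^2$,
\item[(ii)] $\sum_n\|\varphi_ng\|^2\leq\|g\|^2$ for every $g\in\cH$, and
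\item[(iii)] $f_n=\varphi_nF$ for every $n$.
\end{itemize}
\end{thm}

In \cite{JM}, (i) is stated with $\leq$, which is equivalent in view of (ii) and (iii). In either form the zero sequence has to be excluded, since $0$ is not cyclic.

The proof in \cite{JM} embeds $\cH$ in the Drury--Arveson space $H^2_d$ and lifts the sequence to the full Fock space. There it applies the noncommutative Beurling theorem (see \cite{AP,DP}), and it then carries both factors back to $\cH$. The later treatment by Aleman, Hartz, McCarthy and Richter \cite{AHMR-free}, which adds a uniqueness statement, also rests on inner-outer factorization in the Fock space.

The proof in Section~\ref{sec:proof} needs no embedding, lifting or noncommutative function theory. Put $f=(f_n)$. Among the contractions $M_\Phi M_\Phi^*$ that fix $f$, where the multiplier $\Phi$ may have any number of columns, we choose a minimal one. Minimality forces the vector-valued function $F=M_\Phi^*f$ to be cyclic, and a cyclic function can have only one component.

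The passage between invariant subspaces, positive kernels and operators $M_\Phi M_\Phi^*$ is well known. It underlies the Beurling theorems of McCullough and Trent \cite{MT} and Arveson \cite{Arv}, and the short proof of these by Clou\^atre, Hartz and Schillo \cite{CHS}, which is the argument closest to ours. There $M_\Phi M_\Phi^*$ is a projection, and $\Phi$ generally needs many columns even for a singly generated subspace. The step we have not found in the literature is to go below the projections, to a minimal positive operator fixing $f$.

\subsection{Weak products}
The {\em weak product} $\cH\odot\cH$ consists of the functions $h=\sum_if_ig_i$ with $f_i,g_i\in\cH$ and $\sum_i\|f_i\|\|g_i\|<\infty$. The infimum of the last sum over all representations of $h$ is denoted $\|h\|_{\cH\odot\cH}$. A sequence of multipliers $\Phi=(\varphi_n)$ determines a column operator and a row operator,
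\begin{equation}
  M_\Phi^C:g\mapsto(\varphi_ng)_n,\qquad M_\Phi^R:(g_n)_n\mapsto\sum_n\varphi_ng_n.
\end{equation}

\begin{defn}
The algebra $\Mult(\cH)$ has the {\em column-row property} if boundedness of $M_\Phi^C:\cH\to\cH\otimes\ell^2$ always implies boundedness of $M_\Phi^R:\cH\otimes\ell^2\to\cH$. It has the property {\em with constant $c$} if, in addition, $\|M_\Phi^R\|\leq c\|M_\Phi^C\|$ for all such $\Phi$.
\end{defn}

This property was established, with a finite constant, for the Dirichlet space $\mathcal D$ by Trent \cite{Trent}, and for $H^2_d$ with $d<\infty$ in \cite{AHMR-weak}. The second theorem of Jury and Martin \cite[Theorem 1.3]{JM} reads as follows.

\begin{thm}\label{thm:weak}
If $\Mult(\cH)$ has the column-row property, then each $h\in\cH\odot\cH$ is a single product $h=FG$ with $F,G\in\cH$. If the property holds with constant $c$, one can arrange that $\|F\|\|G\|\leq c\|h\|_{\cH\odot\cH}$. This applies in particular to $\mathcal D$ and to $H^2_d$, $d<\infty$.
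\end{thm}

The deduction from Theorem~\ref{thm:main} is the one in \cite{JM}, except that only one of the two sequences needs to be factored.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
We may assume $h\neq0$. Write $h=\sum_if_ig_i$ with $s=\sum_i\|f_i\|\|g_i\|<\infty$. After discarding terms with a zero factor and rescaling the others, $\sum_i\|f_i\|^2=\sum_i\|g_i\|^2=s$. Factor $f_i=\varphi_iF$ by Theorem~\ref{thm:main}. The column-row property puts $G=\sum_i\varphi_ig_i$ in $\cH$, and $h=FG$.

If the property holds with constant $c$, then $\|F\|=\sqrt s$ and $\|G\|\leq c\sqrt s$. Take representations with $s\to\|h\|_{\cH\odot\cH}$, and pass to a subsequence along which both factors converge weakly. They then converge pointwise, so their limits have product $h$ and satisfy the required bound.
\end{proof}

Hartz \cite{Hartz} has since proved that the column-row property always holds with $c=1$. Section~\ref{sec:cr} is a supplement containing a condensed form of his argument, so that the last sentence of Theorem~\ref{thm:weak} can also be checked without consulting other papers.

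\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Kernels and invariant subspaces}
Let $k_x=k(\cdot,x)$. For a Hilbert space $\cE$, we regard $\cH\otimes\cE$ as a space of $\cE$-valued functions. The {\em kernel} of a bounded operator $A$ on $\cH\otimes\cE$ is the $B(\cE)$-valued function given by
\begin{equation}
  \langle A(x,y)b,a\rangle=\langle A(k_y\otimes b),k_x\otimes a\rangle .
\end{equation}
The vectors $k_x\otimes a$ span a dense subspace, so the kernel determines $A$, and it is positive semidefinite exactly when $A\geq0$. The identity has kernel $k(x,y)I$. We write $\succeq0$ for positive semidefiniteness of kernels, and $A/k$ for the pointwise quotient $A(x,y)/k(x,y)$.

We use two textbook facts (see \cite{AM,PR}). Neither involves the CNP property, and the second holds for every reproducing kernel $k$.
\begin{itemize}
\item[(A)] A positive semidefinite $B(\cF)$-valued kernel can be written as $\Phi(x)\Phi(y)^*$ with $\Phi:\Omega\to B(\cE,\cF)$, where the Hilbert space $\cE$ is the closed span of the vectors $\Phi(x)^*a$, $x\in\Omega$, $a\in\cF$.
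\item[(B)] Multiplication by $\Phi:\Omega\to B(\cE,\cF)$ is a contraction $M_\Phi$ from $\cH\otimes\cE$ to $\cH\otimes\cF$ if and only if $k(x,y)(I-\Phi(x)\Phi(y)^*)\succeq0$. In that case $M_\Phi^*(k_x\otimes a)=k_x\otimes\Phi(x)^*a$, and hence $M_\Phi AM_\Phi^*$ has kernel $\Phi(x)A(x,y)\Phi(y)^*$.
\end{itemize}

The form (\ref{eqn:cnp}) of $k$ enters only through the next lemma. Both parts are known; see \cite{MT,CHS} for (a), and \cite{GRS} for the fact behind (b), that the functions $k_y$ are multipliers.

\begin{lemma}\label{lem:inv}
Let $P$ be the orthogonal projection onto a closed $\Mult(\cH)$-invariant subspace $\cM\subset\cH\otimes\cE$.
\begin{itemize}
\item[(a)] $P/k\succeq0$.
\item[(b)] If $k_x\otimes e\in\cM$ for one point $x$, then $\cH\otimes e\subset\cM$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $k(x,y)(1-u(x)u(y)^*)=1\succeq0$, the row $u$ is a contractive multiplier by (B).

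(a) Let $U_i$ be multiplication by $u_i$ on $\cH\otimes\cE$. Then $R=\sum_iU_iPU_i^*$ is a positive contraction with range in $\cM$, so $R\leq P$. The kernel of $P-R$ is $(1-u(x)u(y)^*)P(x,y)$, which is $P/k$.

(b) For each $y$, the function $u(\cdot)u(y)^*$ has multiplier norm at most $\|u(y)\|<1$, so $k_y$ is an invertible element of $\Mult(\cH)$. Multiplying $k_x\otimes e$ by $k_y/k_x$ gives $k_y\otimes e\in\cM$ for all $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $f=(f_n)\in\cH\otimes\ell^2$, and let $\cS$ be the set of operators $Q$ on $\cH\otimes\ell^2$ such that
\begin{equation}\label{eqn:S}
  0\leq Q\leq I,\qquad Qf=f,\qquad Q/k\succeq0.
\end{equation}
It contains $I$. A chain in $\cS$, viewed as a decreasing net of positive operators, converges strongly to its infimum, and the conditions (\ref{eqn:S}) pass to strong limits. By Zorn's lemma, $\cS$ has a minimal element $Q$.

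Apply (A) to $Q/k$ to obtain $\Phi:\Omega\to B(\cE,\ell^2)$ with
\begin{equation}
  Q(x,y)=k(x,y)\Phi(x)\Phi(y)^*,
\end{equation}
where $\cE$ is the closed span of the vectors $\Phi(x)^*a$. Since $I-Q\geq0$, (B) shows that $M_\Phi$ is a contraction and that $Q=M_\Phi M_\Phi^*$. The function $F=M_\Phi^*f\in\cH\otimes\cE$ therefore satisfies
\begin{equation}\label{eqn:factor}
  \Phi F=Qf=f,\qquad \|F\|^2=\langle Qf,f\rangle=\|f\|^2.
\end{equation}

Let $P$ be the projection onto the closure $\cM$ of $\Mult(\cH)F$, and put $Q'=M_\Phi PM_\Phi^*$. Then $0\leq Q'\leq Q$ and $Q'f=M_\Phi F=f$. Moreover, by Lemma~\ref{lem:inv}(a),
\begin{equation}
  \frac{Q'(x,y)}{k(x,y)}=\Phi(x)\,\frac{P(x,y)}{k(x,y)}\,\Phi(y)^*\succeq0.
\end{equation}
Thus $Q'\in\cS$, and minimality gives $M_\Phi(I-P)M_\Phi^*=Q-Q'=0$, that is, $(I-P)M_\Phi^*=0$. So $\cM$ contains all the vectors $M_\Phi^*(k_x\otimes a)=k_x\otimes\Phi(x)^*a$. By Lemma~\ref{lem:inv}(b) and the choice of $\cE$,
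\begin{equation}\label{eqn:cyclic}
  \cM=\cH\otimes\cE.
\end{equation}

Now evaluate at any point $x$. The values of the functions in $\cM$ lie in $\mathbb CF(x)$, while those of the functions in $\cH\otimes\cE$ fill out $\cE$. Hence $\dim\cE\leq1$, and as $f\neq0$ we may take $\cE=\mathbb C$. Then $\Phi$ is a contractive column $(\varphi_n)$, which is (ii), and $F$ is a scalar function. It is cyclic by (\ref{eqn:cyclic}), and (\ref{eqn:factor}) gives (i) and (iii).
\end{proof}

\section{The column-row property}\label{sec:cr}

The following theorem is due to Hartz \cite[Theorem 1.2]{Hartz}. So is the plan of its proof, a Schur algorithm on finite sets combined with the Jury--Martin factorization. In the version below, Lemma~\ref{lem:inv}(a) takes the place of Leech's theorem and of the automorphisms of the domain.

\begin{thm}\label{thm:cr}
$\Mult(\cH)$ has the column-row property with constant $1$. Consequently Theorem~\ref{thm:weak} holds with $c=1$ for every kernel of the form (\ref{eqn:cnp}).
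\end{thm}

\begin{proof}
Let $\Phi=(\varphi_n)$ be a contractive column. By (B), we must show that
\begin{equation}\label{eqn:row}
  k(x,y)\bigl(1-\langle\Phi(x),\Phi(y)\rangle_{\ell^2}\bigr)\succeq0.
\end{equation}
This is tested on finite subsets, and by (B) the hypothesis passes to subsets. So we assume that $\Omega$ is finite and use induction on its size. For one point, hypothesis and conclusion both say that $\|\Phi(x)\|\leq1$. Otherwise fix $x_0\in\Omega$ and let $\Omega'=\Omega\setminus\{x_0\}$. The space $\cH'$ on $\Omega'$ with kernel $k$ consists of the restrictions of functions in $\cH$, with the norm of the smallest extension.

Suppose first that $\Phi(x_0)=0$. Let $g=(g_n)\in\cH\otimes\ell^2$. We claim that $\|\sum_n\varphi_ng_n\|\leq\|g\|$, which is trivial if $g$ vanishes on $\Omega'$. Otherwise, Theorem~\ref{thm:main} for $\cH'$ gives $g_n=\gamma_nG$ on $\Omega'$, where $(\gamma_n)$ is a contractive column on $\cH'$ and $G$ extends to $\cH$ with $\|G\|\leq\|g\|$. By induction, $(\gamma_n)$ satisfies (\ref{eqn:row}) on $\Omega'$.

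Let $P$ project onto $\cH_0=\{h\in\cH:h(x_0)=0\}$. We regard $\cH_0$ as a space on $\Omega'$, with reproducing kernel $P(x,y)$. Since $P/k\succeq0$, the Schur product theorem lets us replace $k(x,y)$ by $P(x,y)$ in (\ref{eqn:row}) for $(\gamma_n)$. Thus $(\gamma_n)$ is a contractive row on $\cH_0$. Each $\varphi_nG$ lies in $\cH_0$, so
\begin{equation}
  \Bigl\|\sum_n\varphi_ng_n\Bigr\|^2
  =\Bigl\|\sum_n\gamma_n\,\varphi_nG\Bigr\|_{\cH_0}^2
  \leq\sum_n\|\varphi_nG\|^2\leq\|G\|^2\leq\|g\|^2.
\end{equation}

For general $\Phi$, it suffices to treat $r\Phi$ with $0<r<1$. After a constant unitary on $\ell^2$ we may therefore assume that $\Phi(x_0)=(t,0,0,\dots)$ with $0\leq t<1$. Put
\begin{equation}
  v=\frac{1-t\varphi_1}{\sqrt{1-t^2}},\qquad
  w=\frac{\varphi_1-t}{\sqrt{1-t^2}},\qquad
  \Psi=\frac1v\,(w,\varphi_2,\varphi_3,\dots).
\end{equation}
The multiplier $v$ is invertible, and for $h\in\cH$, expanding the squares gives
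\begin{equation}
  \|vh\|^2-\|wh\|^2=\|h\|^2-\|\varphi_1h\|^2\geq\sum_{n\geq2}\|\varphi_nh\|^2.
\end{equation}
Hence $\Psi$ is a contractive column. It vanishes at $x_0$, so it satisfies (\ref{eqn:row}) by the first case. The identity
\begin{equation}
  1-\langle\Phi(x),\Phi(y)\rangle=v(x)\overline{v(y)}\,\bigl(1-\langle\Psi(x),\Psi(y)\rangle\bigr)
\end{equation}
then yields (\ref{eqn:row}) for $\Phi$.
\end{proof}

\end{document}
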